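\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\ssw}{\mathfrak{sw}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Pam}{\mathrm{Path}^\uparrow}

\title{On the length of the elliptic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{normal surface singularity, elliptic singularity, elliptic sequence,
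geometric genus, lattice cohomology, Seiberg--Witten invariant}
\subjclass[2010]{Primary 32S05, 32S25, 32S50; Secondary 14B05, 57M27}

\begin{abstract}
Nagy and N\'emethi proved that the two elliptic sequences of an elliptic surface singularity with
rational homology sphere link have equal length. They identified this length with the largest
geometric genus of the topological type, with the path bound, and with the normalized
Seiberg--Witten invariant. We give a short proof by counting the integral canonical cycles of
subgraphs. It does not pass through Gorenstein analytic structures, and it covers the case in which
the minimal resolution is not good.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The link $M$ of a normal surface singularity $(X,o)$ does not determine its geometric genus $p_g$,
so one asks for the largest value of $p_g$ on a given topological type. When $M$ is a rational
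homology sphere, two topological invariants are usually compared with it. The number $\Pam$ is
always an upper bound for $p_g$ \cite{N08,NS16}. The normalized Seiberg--Witten invariant
$\overline{\ssw}_0(M)$ equals $p_g$ for many special analytic structures.

An elliptic singularity has two further invariants: the length $\ell+1$ of the elliptic sequence of
Laufer and Yau \cite{Y79,Y80}, and the length $m+1$ of the sequence of Nagy and N\'emethi
\cite{NNIII}. For elliptic germs with rational homology sphere link, the results of \cite{NN} are:

\vspace{1mm}

(1) $m+1=\ell+1$;

(2) $\Pam=m+1$;

(3) some analytic structure on the given topological type has $p_g=m+1$;

(4) $\overline{\ssw}_0(M)=m+1$.

\vspace{1mm}

\noindent
Statement (2) is proved there when the minimal resolution is good, and is expected in general.
This note gives a simpler proof of all four statements, without that restriction.

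The proof of (1)--(3) in \cite{NN} rests on two substantial theorems. Popescu-Pampu's theorem
\cite{PP} puts a Gorenstein structure on a subgraph, and N\'emethi's theorem \cite{N99} computes its
geometric genus. This structure is extended to the whole graph, and the two lengths are compared by
an induction on the maximal genera of subgraphs. Statement (4) is obtained from surgery and duality
formulae for periodic constants.

We use none of these steps. Let $N$ be the number of nonzero effective integral cycles which are the
canonical cycles of their supports. Then (1)--(3) follow together from the closed chain
\begin{equation}\label{eq:chain}
\ell+1\ \leq\ p_g\ \leq\ \Pam\ \leq\ N\ =\ m+1\ \leq\ \ell+1 .
\end{equation}
Here $p_g$ belongs to any analytic structure in which a function $f$ cuts out the minimal cycle.
Such a structure is produced by plumbing, and the first inequality comes from the functions
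$1,f,\ldots,f^\ell$. Both outer inequalities follow from one observation on Laufer's algorithm,
Lemma \ref{lem:key}. For (4) we start from the general expression of $\overline{\ssw}_0(M)$ as a sum
over lattice cubes \cite{N11}. Each of the $N$ cycles contributes $1$ to this sum, and all other terms
cancel.

\subsection{}
Several ideas come from earlier work. For numerically Gorenstein graphs, Lemmas \ref{lem:crit} and
\ref{lem:list} are \cite[2.13]{N99}, and we follow that argument; the general classification is due to
\cite{NNIII}. The descent used in Lemma \ref{lem:path}, and the idea of bounding $p_g$ from below by
independent functions on a cycle with $\chi=0$, appear for such graphs in the proof of
\cite[2.20]{N99}. Powers of one function are used in the example \cite[2.23]{N99}, and a structure in
which a function cuts out the minimal cycle serves an auxiliary purpose in \cite{NN}. For facts like
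Lemma \ref{lem:key} about the terms of a single sequence, compare Okuma \cite{O05}, \cite[\S 4]{O18} and
Konno \cite{K12}. As noted in \cite{NN}, (4) can also be reached through the theory of graded roots
and lattice cohomology \cite{N05,N08}.

Our contribution is to prove Lemma \ref{lem:key} for arbitrary nested supports and to use it to close
the chain (\ref{eq:chain}) on every elliptic graph, together with the passage to a good resolution
and the direct evaluation of the cube sum.

\subsection{}
Section \ref{s:prel} collects general facts on resolutions. In Section \ref{s:ell} we prove
(1)--(3), see Theorem \ref{th:main}. As a complement, we then recover the Gorenstein characterization of the
structures with $p_g=m+1$. Section \ref{s:cubes} recalls the cube formula, and Section \ref{s:sw} proves (4).

\section{Preliminaries and notations}\label{s:prel}

\subsection{Cycles on a resolution}
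Throughout, the link $M$ is a rational homology sphere. Let $\tX\to X$ be a resolution, not
necessarily good, with exceptional curve $E=\cup_{v\in\cV}E_v$. If it is good, then $E$ is a tree of smooth
rational curves. The lattice $L=\oplus_v\Z E_v$ carries the negative definite intersection form and
the coefficientwise partial order. We write $|l|$ for the support of a cycle $l$. A {\it subcurve} is a union of
some of the $E_v$.

The canonical cycle $Z_K\in L\otimes\Q$ is given by $(Z_K,E_v)=E_v^2+2-2p_a(E_v)$. Put
$\chi(l)=-(l,l-Z_K)/2$. Then $\chi(E_v)\leq 1$, with equality on a good resolution, and
\begin{equation}\label{eq:chi}
\chi(l+x)=\chi(l)+\chi(x)-(l,x),\qquad \chi(l-x)=\chi(l)+\chi(x)+(l-Z_K,x).
\end{equation}
For $l\in L_{>0}$ one has $\chi(l)=h^0(\cO_l)-h^1(\cO_l)$. Moreover $h^1(\cO_l)\leq p_g$, with equality for $l\gg0$.

A rational cycle $x$ is {\it anti-nef} if $(x,E_v)\leq0$ for all $v$. The class $Z_K+L$ has a smallest anti-nef
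element $s_{[Z_K]}$, which is $0$ if $Z_K\in L$. On the minimal resolution $Z_K$ itself is anti-nef.

For a connected subcurve $D$, let $Z_D$ be the smallest cycle in $L_{>0}$ which is supported on $D$ and satisfies
$(Z_D,E_v)\leq0$ for all $E_v\subset D$ \cite{A66}. Put $Z_{min}=Z_E$. If $A\subset D$ is connected, then
$Z_A\leq Z_D$. {\it Laufer's algorithm} \cite{La72} leads from $Z_A$ to $Z_D$ by steps $z\mapsto z+E_v$ with
$E_v\subset D$ and $(z,E_v)>0$.

\subsection{The path bound}
On the minimal good resolution, consider the paths $0=l_0<l_1<\cdots<l_t$ with $l_{i+1}=l_i+E_{v(i)}$ and
$l_t\geq\lfloor Z_K\rfloor$. The {\it cost} of a step from $l-E_v$ to $l$ is
\begin{equation}\label{eq:cost}
\max\{0,\,\chi(l-E_v)-\chi(l)\}=\max\{0,\,1+(l-Z_K,E_v)\},
\end{equation}
and $\Pam$ is the least total cost of such a path. The cost equals $h^1(\cO_{E_v}(E_v-l))$, so it bounds
$h^1(\cO_l)-h^1(\cO_{l-E_v})$ from above. Also $h^1(\cO_{l_t})=p_g$, by generalized Grauert--Riemenschneider
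vanishing. This gives the standard inequality \cite{N08,NS16}
\begin{equation}\label{eq:pgpath}
p_g\leq\Pam .
\end{equation}

\subsection{Plumbing with a function}
The next fact is classical, cf.\ \cite{Wi74,P01}. For trees of rational curves the construction is short, and we
include it.

\begin{lemma}\label{lem:plumb}
Let $Z=\sum_va_vE_v\in L_{>0}$ be anti-nef on a good resolution graph. Then some singularity with this
graph carries a holomorphic function which vanishes to order exactly $a_v$ along each $E_v$.
\end{lemma}

\begin{proof}
All the $a_v$ are positive. Put $b_v=-E_v^2$, and choose on $E_v=\mathbb{P}^1$ distinct points $p_{vw}$, one for
each neighbour $w$ of $v$. Since $a_vb_v\geq\sum_wa_w$, the bundle $\cO(a_vb_v)$ has a nonzero section with a zero of
order exactly $a_w$ at each $p_{vw}$. Regard it as a function $f_v$ on the total space of $\cO(-b_v)$, homogeneous
of degree $a_v$ on the fibres. Near $p_{vw}$ take a base coordinate $x$ and a fibre coordinate $y$. After
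absorbing a unit into $y$ we have $f_v=x^{a_w}y^{a_v}$. Now plumb thin neighbourhoods of the zero sections by
interchanging $x$ and $y$. The $f_v$ glue to one function, and $E$ contracts to a normal point by Grauert's
criterion \cite{Gr62}.
\end{proof}

\section{Elliptic singularities. The two sequences.}\label{s:ell}

\subsection{Elliptic singularities}\label{ss:ell}
From now on $(X,o)$ is elliptic, that is, $\min_{l\in L_{>0}}\chi(l)=0$ on one, hence on every, resolution.
We need two standard facts \cite{Wa70,La77}. First, among the cycles $l\in L_{>0}$ with $\chi(l)=0$ there is a
smallest one, the minimally elliptic cycle $C$. Every such $l$ then has connected support, because each of its
connected parts has $\chi=0$ and so dominates $C$. Second, $\chi(Z_D)=0$ for every connected subcurve
$D\supset|C|$.

\subsection{The elliptic sequences}
Both sequences are defined on the minimal resolution.

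Let $A\supset|C|$ be a connected subcurve with $(Z_A,C)=0$. Consider the union of those $E_v\subset A$ for which
$(Z_A,E_v)=0$, and let $A'$ be its connected component containing $|C|$. Since $Z_A^2<0$, we have $A'\neq A$.
{\it Yau's sequence} $\{Z_{D_j}\}_{j=0}^\ell$ is given by
$$D_0=E,\qquad D_{j+1}=D_j'\ \ \text{as long as }(Z_{D_j},C)=0.$$
Its terms are pairwise orthogonal by construction.

The {\it sequence of Nagy and N\'emethi} $\{Z_{B_j}\}_{j=0}^m$ is given by
$$K_0=Z_K-s_{[Z_K]},\qquad B_j=|K_j|\ \text{ and }\ K_{j+1}=K_j-Z_{B_j}\ \ \text{as long as }K_j\neq0.$$
Thus $K_{m+1}=0$. Lemma \ref{lem:list} shows that this recursion makes sense. (We allow $m=-1$ until
Theorem \ref{th:main} excludes it.)

\subsection{Critical cycles}

\begin{definition}
A cycle $K\in L_{\geq0}$, on any resolution, is {\it critical} if $(K-Z_K,E_v)\geq0$ for all $E_v\subset|K|$.
Let $N$ be the number of nonzero critical cycles.
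\end{definition}

\begin{lemma}\label{lem:crit}
If $K$ is critical, then $\chi(K)=0$ and $(K-Z_K,E_v)=0$ for all $E_v\subset|K|$. If also $K\neq0$, then $|K|$ is
connected and contains $|C|$.
\end{lemma}

\begin{proof}
We have $0\leq2\chi(K)=-(K,K-Z_K)\leq0$. For the last claim use \ref{ss:ell}.
\end{proof}

\begin{lemma}\label{lem:list}
On the minimal resolution the critical cycles are exactly $K_0>\cdots>K_{m+1}=0$. Hence $N=m+1$.
Moreover, $(Z_{B_j},C)=0$ and $B_{j+1}\subset B_j'$ for $j<m$.
\end{lemma}

\begin{proof}
Since $Z_K$ is anti-nef, $K_0\geq0$. Since $Z_K-K_0$ is anti-nef, $K_0$ is critical. For any critical $K$, the number
$(Z_K-K,E_v)$ is zero if $E_v\subset|K|$, and is at most $(Z_K,E_v)\leq0$ otherwise. So $Z_K-K$ is anti-nef, and
$K\leq K_0$.

Suppose that $K_j\neq0$ is critical, so that $B_j$ is connected. If $K<K_j$ is critical, then
$(K_j-K,E_v)=(Z_K-K,E_v)\leq0$ for $E_v\subset B_j$. Hence $K_j-K\geq Z_{B_j}$, that is, $K\leq K_{j+1}$.
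The choice $K=0$ gives $K_{j+1}\geq0$. Furthermore,
$$(K_{j+1}-Z_K,E_v)=-(Z_{B_j},E_v)\geq0\qquad(E_v\subset B_j).$$
So $K_{j+1}$ is critical, and the list is complete by induction. By Lemma \ref{lem:crit}, the displayed number
vanishes for $E_v\subset B_{j+1}$, which gives the last claim.
\end{proof}

The next lemma is needed only when the minimal resolution is not good.

\begin{lemma}\label{lem:blow}
$N$ does not depend on the resolution.
\end{lemma}

\begin{proof}
Let $\pi$ be the blow-up of a point $p\in E$, with exceptional curve $E_*$. The new canonical cycle is
$\widehat Z_K=\pi^*Z_K-E_*$. Write a cycle upstairs as $\widehat K=\pi^*K-aE_*$. Then
$$\widehat K-\widehat Z_K=\pi^*(K-Z_K)+(1-a)E_*,\qquad \chi(\widehat K)=\chi(K)+a(a-1)/2 .$$
If $\widehat K$ is critical, then $K\geq0$ and $\chi(\widehat K)=0$, so $a\in\{0,1\}$. For $p\notin|K|$, effectivity
forces $a=0$. For $p\in|K|$ we get $a=1$, since $a=0$ would violate the defining inequality at $E_*$.

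Conversely, take any $K\geq0$ and choose $a$ by this rule. Then $\widehat K\geq0$, and $(1-a)E_*$ is zero or disjoint from
$|\widehat K|$. By the projection formula, $\widehat K$ is critical if and only if $K$ is.
\end{proof}

\begin{lemma}\label{lem:path}
$\Pam\leq N$.
\end{lemma}

\begin{proof}
Build a path backwards, starting from any effective cycle $\geq\lfloor Z_K\rfloor$. At a cycle $l>0$, subtract a
curve $E_v\subset|l|$ which minimizes $(l-Z_K,E_v)$. By (\ref{eq:cost}) and Lemma \ref{lem:crit}, this step costs $1$ if
$l$ is critical, and $0$ otherwise. No cycle is visited twice.
\end{proof}

\subsection{Comparison of the sequences}
We return to the minimal resolution.

\begin{lemma}\label{lem:key}
Let $|C|\subset A\subset D$ be connected subcurves with $(Z_A,C)=0$. Then $|Z_D-Z_A|$ is disjoint from $A'$.
In particular:

(a) $(Z_D,C)=0$ and $A'\subset D'$;

(b) $Z_D$ and $Z_A$ have the same coefficients along $|C|$.
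\end{lemma}

\begin{proof}
Run Laufer's algorithm from $Z_A$ to $Z_D$. We claim that each term $z$ satisfies $\chi(z)=0$ and
$|z-Z_A|\cap A'=\emptyset$. This holds for $z=Z_A$. Assume it for $z$, and let $(z,E_v)>0$. Then
$\chi(z+E_v)=\chi(E_v)-(z,E_v)\leq0$, so $\chi(z+E_v)=0$. The cycle $z$ is orthogonal to every component of $A'$.
Hence $E_v\not\subset A'$, and
$$0\leq\chi(z+E_v+Z_{A'})=-(E_v,Z_{A'}).$$
Thus $E_v$ does not meet $A'$, which proves the claim. In particular $Z_D$ is orthogonal to every component of $A'$.
As $|C|\subset A'$, both (a) and (b) follow.
\end{proof}

\begin{theorem}\label{th:main}
Fix an elliptic topological type with rational homology sphere link. It need not be numerically Gorenstein, and
its minimal resolution need not be good.

(a) $m+1=\ell+1=\Pam$.

(b) Every analytic structure has $p_g\leq\ell+1$. Equality holds whenever $Z_{min}$ is the exceptional part of the
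divisor of a holomorphic function, and such analytic structures exist.
\end{theorem}

\begin{proof}
Clearly $B_0\subset D_0$. Suppose that $j<m$ and $B_j\subset D_j$. By Lemmas \ref{lem:list} and \ref{lem:key}(a),
$D_{j+1}$ is defined and $B_{j+1}\subset B_j'\subset D_j'=D_{j+1}$. Hence $m\leq\ell$.

Apply Lemma \ref{lem:plumb} to the pull-back of $Z_{min}$ to the minimal good resolution, and blow down.
This gives an analytic structure with a function $f$ as in (b). Now take any such structure. Fix
$E_u\subset|C|$, and let $a>0$ be its coefficient in $Z_{min}$, that is, the order of $f$ along $E_u$. Put
$$F=Z_{D_0}+\cdots+Z_{D_\ell}.$$
The summands are pairwise orthogonal and have $\chi=0$, so $\chi(F)=0$. By Lemma \ref{lem:key}(b), applied to
$D_j\subset E$, the coefficient of $E_u$ in $Z_{D_j}$ is $a$ for each $j<\ell$. It is positive for $j=\ell$, so the
coefficient of $E_u$ in $F$ exceeds $\ell a$. But a nontrivial linear combination of $1,f,\ldots,f^\ell$ has order at
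most $\ell a$ along $E_u$. These functions are therefore independent in $H^0(\cO_F)$, and
$$p_g\geq h^1(\cO_F)=h^0(\cO_F)\geq\ell+1 .$$
Together with (\ref{eq:pgpath}) and Lemmas \ref{lem:list}, \ref{lem:blow} and \ref{lem:path}, this gives
$$\ell+1\leq p_g\leq\Pam\leq N=m+1\leq\ell+1,$$
so equality holds throughout. The bound for an arbitrary structure is then (\ref{eq:pgpath}).
\end{proof}

\begin{example}
The minimal resolution of $x^2+y^3+z^{6k+1}=0$, $k\geq1$, is not good. It is a chain $E_1,\ldots,E_k$, where $E_1$
is a cuspidal rational curve with $E_1^2=-1$ and the others are $(-2)$-curves. The nonzero critical cycles are
$jE_1+(j-1)E_2+\cdots+E_j$ for $1\leq j\leq k$. One can take $f=z$, and every term of (\ref{eq:chain}) equals $k$.
\end{example}

\subsection{Complement: all the structures of maximal genus}
In \cite{NN} the structures with $p_g=m+1$ are described by a Gorenstein condition, using the theorems of Yau and
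N\'emethi \cite{Y80,N99}. This description is not needed for (1)--(4), but it also follows from the lemmas above.
The torsion argument below is that of \cite{N99}, cf.\ also \cite{O05}, shortened by Lemma \ref{lem:key}.

\begin{proposition}
One has $p_g(X,o)=m+1$ if and only if the germ $X_0$ obtained by contracting $B_0$ is Gorenstein.
\end{proposition}

\begin{proof}
Put $g_j=h^1(\cO_{K_j})=h^0(\cO_{K_j})$, so that $g_{m+1}=0$. For $j\leq m$, the dualizing sheaf
$\omega_j=\Omega^2_{\tX}(K_j)|_{K_j}$ has degree zero on each component of $B_j$. By Grauert--Riemenschneider vanishing,
sections of $\omega_0$ lift to a neighbourhood of $B_0$. Hence $X_0$ is Gorenstein exactly when $\omega_0$ is trivial.

If $l>0$, $E_v\subset|l|$ and $(l-Z_K,E_v)<0$, then $H^1(\cO_{E_v}(E_v-l))=0$ by duality, so
$h^1(\cO_l)=h^1(\cO_{l-E_v})$. Thus every $l\geq0$ has the same $h^1$ as the largest critical cycle $\leq l$.
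This gives $p_g=g_0$, and $h^1(\cO_{K_j-E_v})=g_{j+1}$ for all $E_v\subset B_j$. Dually, each restriction
$H^0(\omega_j)\to H^0(\omega_j|_{E_v})$ has rank $g_j-g_{j+1}$. A nonzero section of $\omega_j|_{E_v}$ has no zeros,
so $g_j-g_{j+1}$ is $1$ if $\omega_j$ is trivial, and $0$ otherwise. Hence $p_g=m+1$ exactly when all the $\omega_j$
are trivial.

It remains to deduce this from the triviality of $\omega_0$, which we do by descending induction. Since $g_m\geq1$,
$\omega_m$ is trivial. Suppose that $\omega_{j+1}$ is trivial. Then so is $\cO_{K_{j+1}}(K_{j+1}-K_0)$. By
Lemma \ref{lem:key}, the cycles $Z_{B_0},\ldots,Z_{B_j}$ coincide near $B_{j+1}$, so this bundle is the $(j+1)$-st power of
$\cL=\cO_{K_{j+1}}(-Z_{B_j})$. As $H^1(B_{j+1},\Z)=0$, the exponential sequence shows that $\mathrm{Pic}(K_{j+1})$ is
torsion free. So $\cL$ is trivial. Finally, $\cL$ is the kernel of $\cO_{K_j}\to\cO_{Z_{B_j}}$ and does not contain the
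section $1$. Hence $g_j>h^0(\cL)=g_{j+1}$, and $\omega_j$ is trivial.
\end{proof}

\section{Review of the cube formula for the Seiberg--Witten invariant}\label{s:cubes}

\subsection{Weighted cubes}
Fix a good resolution. Let $\ssw_{can}(M)$ be the Seiberg--Witten invariant of the canonical $spin^c$--structure,
with the sign convention of \cite{N11}, and put
$$\overline{\ssw}_0(M)=-\ssw_{can}(M)-(Z_K^2+|\cV|)/8 .$$
The basis $\{E_v\}_v$ divides $L\otimes\mathbb{R}$ into unit cubes of all dimensions. The weight $w(\square)$ of a cube
is the maximum of $\chi$ on its vertices. We use the following result, which holds for every negative definite tree of
rational curves \cite[Theorem B, Proposition 2.3.5 and Theorem 2.3.7]{N11}. There exist $b,c\in L_{\geq0}$, with all
coefficients of $c$ as large as we wish, such that
\begin{equation}\label{eq:cubes}
\overline{\ssw}_0(M)=\sum_{\square\subset[-b,c]}(-1)^{\dim\square+1}\,w(\square).
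\end{equation}

It is well known that one can take $b=0$, for the following reason. If $b>0$, choose $E_v\subset|b|$ with $(b,E_v)<0$.
Consider the face of $[-b,c]$ on which the $E_v$--coordinate is smallest. Its lattice points $x$ satisfy
$(x,E_v)\geq1$, hence $\chi(x+E_v)\leq\chi(x)$. So each cube $\square$ of this face cancels against
$\square+[0,E_v]$, and $b$ can be replaced by $b-E_v$.

\section{The Seiberg--Witten invariant in the elliptic case}\label{s:sw}

\subsection{Evaluation of the cube sum}
For $J\subset\cV$ write $E_J=\sum_{v\in J}E_v$. Here we identify a support with its set of vertices.

\begin{theorem}
For an elliptic singularity with rational homology sphere link, $\overline{\ssw}_0(M)=m+1$.
\end{theorem}

\begin{proof}
In (\ref{eq:cubes}) take $b=0$, and take $c$ larger than all critical cycles. Grouping the cubes by their largest vertex, we
get $\overline{\ssw}_0(M)=\sum_{0\leq l\leq c}e(l)$, where
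$$e(l)=\sum_{I\subset|l|}(-1)^{|I|+1}\max_{J\subset I}\chi(l-E_J).$$
Clearly $e(0)=0$. Since $N=m+1$, it suffices to show for $l>0$ that $e(l)$ is $1$ if $l$ is critical, and $0$ otherwise.

Suppose that $l$ is not critical, say $(l-Z_K,E_v)<0$ with $v\in|l|$. For $v\notin J$ we also have $(l-E_J-Z_K,E_v)<0$, so
$\chi(l-E_J-E_v)\leq\chi(l-E_J)$ by (\ref{eq:chi}). Hence the terms of $I$ and $I\cup\{v\}$ cancel for every $I\not\ni v$, and
$e(l)=0$.

Suppose that $l$ is critical. By Lemma \ref{lem:crit}, $T=|l|$ is a tree, and $\chi(l-E_J)=\chi(E_J)$ for $J\subset T$.
This is the number of connected components of $J$. Therefore
$$e(l)=\sum_{I\subset T}(-1)^{|I|+1}\alpha(I),$$
where $\alpha(I)$ is the largest size of a set of pairwise non-adjacent vertices in $I$. Let $u$ be an end-vertex of
$T$, with neighbour $v$. If $u\in I$, then some such set of largest size avoids $v$, because $v$ can be exchanged for $u$.
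So $\alpha(I\cup\{v\})=\alpha(I\setminus\{v\})$, and the terms with $u\in I$ cancel in pairs. Thus deleting $u$ from $T$
does not change the sum. Repeating this we reach a single vertex, for which the sum is $1$.
\end{proof}

\end{document}
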